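\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\AA}{\mathfrak A}
\newcommand{\BB}{\mathfrak B}
\newcommand{\IC}{\mathbb C}
\renewcommand{\H}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\renewcommand{\L}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
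\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[The derivation of a GNS-symmetric QMS]{A direct construction of the derivation associated with a GNS-symmetric quantum Markov semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wirth's theorem that the generator of a quantum Markov semigroup which is GNS-symmetric with respect to a weight is the square of a derivation with values in a Tomita bimodule. After adjoining a unit of zero energy, we take the universal one-forms as the bimodule. Their inner product is given by a single term, and its positivity is one application of complete positivity. The proof uses neither Hilbert $C^\ast$-modules, the Christensen--Evans theorem nor ultraproducts. It also covers non-unital semigroups if the bimodule is allowed to be degenerate.
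\end{abstract}

\maketitle

\section{Introduction}

The Laplacian is the square of the gradient, and a similar factorization holds for many generators of quantum Markov semigroups. Building on work of Sauvageot \cite{Sau89} and Davies--Lindsay \cite{DL92}, Cipriani and Sauvageot \cite{CS03} showed that in the tracially symmetric case the $L_2$-generator has the form $\delta^\ast\bar\delta$ for a derivation $\delta$ into a Hilbert bimodule.

Wirth \cite{Wir22} extended this result to semigroups that are GNS-symmetric with respect to an arbitrary normal semi-finite faithful weight. He attached to the Dirichlet form $\E$ of such a semigroup a Tomita algebra $\AA_\E$, and he constructed an essentially unique derivation $\delta$ on $\AA_\E$ with $\norm{\delta(a)}^2=\E(a)$. Its codomain is a Tomita bimodule, which carries analogs of the modular conjugation and the modular group. If the weight is finite, $\delta$ is approximated by inner derivations. A converse was obtained in \cite{Wir24b}, and applications to the structure of type III factors can be found in \cite{KW26}.

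The proof in \cite{Wir22} has two stages. Bounded generators are treated first, following \cite{Wir24a}, by means of von Neumann bimodules, their relation to correspondences and, for innerness, the Christensen--Evans theorem \cite{CE79}. Then a second Hilbert space is built from $\AA_\E\odot\AA_\E$. The vectors $\delta(a)$ are found in it by the Riesz representation theorem, and the product rule, the energy identity and the modular structure are established one at a time, in eleven steps. The later articles of Vernooij and Wirth \cite{VW23,VW26} deal with the wider class of KMS-symmetric semigroups, for states only. They also solve the bounded case first, and in \cite{VW26} the unbounded case is reached through an ultraproduct.

In this article we obtain the full theorem, for weights, from one construction. Adjoin a new unit $\one$ to $\AA_\E$, declare that $\E(\one,\cdot\,)=0$, and on the kernel of the multiplication map put
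\begin{equation}\label{eq:intro}
\ip{a\otimes b,c\otimes d}=-\tfrac12\,\E(bd^\flat,a^\sharp c),\qquad \delta(a)=a\otimes\one-\one\otimes a.
\end{equation}
The actions, the conjugation and the modular group are the obvious maps on tensors. The product rule, the energy identity and the algebraic axioms of a Tomita bimodule then hold identically, before any quotient or limit is taken. A single inequality (Proposition \ref{prop:positive}) gives the positivity of \eqref{eq:intro}, the bounds for the actions and the fact that $\AA_\E$ is an algebra. Unitality of the semigroup plays no role up to this point, so we also get a representation of non-conservative forms.

Several ingredients are not new. Conditionally negative maps have long been used to define inner products on the kernel of multiplication \cite{CE79,Sau89}. This kernel appears in the bounded case of \cite{Wir22} and, with the flip as conjugation, in the proof for matrix algebras in \cite[Section 2]{VW23}. Approximation by bounded forms and the description of killing by degenerate bimodules are known from the tracial theory \cite{CS03}. From \cite{Wir22} we take the algebra $\AA_\E$, the way its product estimate is deduced from bounded forms, the smoothing of an approximate unit by the resolvent, and the uniqueness argument. All of these are proved again below. Our contribution is to define the scalar form \eqref{eq:intro} on the unitization and to prove its positivity directly for weights. This makes the module theory and the second construction unnecessary.

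The article is organized as follows. Section \ref{sec:prelim} contains the definitions and the standard facts we use. Section \ref{sec:forms} is algebraic and explains how a form with modular symmetries produces a bimodule. In Section \ref{sec:main} we prove the inequality and deduce the properties of $\AA_\E$ (Theorem \ref{thm:algebra}), existence (Theorem \ref{thm:main}) and uniqueness (Theorem \ref{thm:unique}). These three results contain \cite[Theorems 6.8 and 6.9]{Wir22}. Section \ref{sec:example} gives an example with killing.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\M$ is a von Neumann algebra and $\phi$ is a normal semi-finite faithful weight on $\M$. Inner products are linear in the second argument, and $\odot$ is the algebraic tensor product.

\subsection{Weights and Tomita algebras}

The facts in this subsection can be found in \cite[Chapters VI--VIII]{Tak03} and \cite[\S2]{Str81}. Let $\n_\phi=\{x\in\M\mid\phi(x^\ast x)<\infty\}$ and $\m_\phi=\lin\n_\phi^\ast\n_\phi$. The weight extends to a positive linear functional on $\m_\phi$. We let $\M$ act on $L_2=L_2(\M,\phi)$ and write $\Lambda\colon\n_\phi\to L_2$ for the GNS map, whose graph is closed in the product of the $\sigma$-weak and the weak topology. The modular objects are denoted by $S=J\Delta^{1/2}$ and $\sigma$.

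Let $\AA_\phi$ be the set of $\sigma$-entire elements $a\in\M$ with $\sigma_z(a)\in\n_\phi\cap\n_\phi^\ast$ for all $z\in\IC$. We identify $a\in\AA_\phi$ with $\Lambda(a)$, and write $\norm a$ for the operator norm and $\norm a_2$ for the norm in $L_2$. Then $\AA_\phi$ is the maximal Tomita algebra of $\phi$. It is a $\ast$-algebra, dense in $L_2$ and $\sigma$-weakly dense in $\M$. The maps $U_za=\sigma_z(a)=\Delta^{iz}a$ are automorphisms of $\AA_\phi$, the map $J$ is an anti-linear anti-automorphism, and $U_zJ=JU_{\bar z}$. The two involutions
\begin{equation*}
a^\sharp=JU_{-i/2}a=a^\ast,\qquad a^\flat=JU_{i/2}a
\end{equation*}
satisfy
\begin{equation}\label{eq:hilbert}
\ip{ab,c}=\ip{b,a^\sharp c}=\ip{a,cb^\flat},\qquad \ip{b^\flat,a}=\ip{a^\sharp,b}.
\end{equation}
Left and right multiplication by $a$ are the bounded operators $\pi_l(a)=a$ and $\pi_r(a)=J\pi_l(Ja)J$. Both $\pi_l(U_za)$ and $\pi_r(U_za)$ are entire in $z$ for the operator norm.

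By a \emph{Tomita subalgebra} we mean a subalgebra $\AA\subset\AA_\phi$ that is invariant under $J$ and all $U_z$, dense in $L_2$ and $\sigma$-weakly dense in $\M$. It acts non-degenerately on $L_2$, so its products span a dense subspace. Hence it is itself a Tomita algebra, and $\pi_l(\AA)''=\M$.

We write $\tilde\M=\M+\IC\one$ for the $C^\ast$-algebra obtained by adjoining a \emph{new} unit $\one$, distinct from $1\in\M$, and we set $\tilde\AA=\AA+\IC\one$. The maps $J$, $U_z$, $^\sharp$, $^\flat$ are extended so as to fix $\one$, and $\one$ acts as the identity on every $\AA$-bimodule. An element of $\tilde\AA$ is called positive if it is positive in $\tilde\M$.

\subsection{Quantum Markov semigroups and quantum Dirichlet forms}

Let $(P_t)_{t\geq0}$ be a pointwise $\sigma$-weakly continuous semigroup of normal completely positive contractions on $\M$. It is \emph{GNS-symmetric} if $\phi\circ P_t\leq\phi$ and $\phi(P_t(x)^\ast y)=\phi(x^\ast P_t(y))$ for $x,y\in\n_\phi$. In this case $T_t\Lambda(x)=\Lambda(P_tx)$ defines a strongly continuous semigroup $T_t=e^{-t\L}$ on $L_2$, with $\L$ positive and self-adjoint. Let
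\begin{equation*}
\E(\xi,\eta)=\ip{\L^{1/2}\xi,\L^{1/2}\eta},\qquad D(\E)=D(\L^{1/2}),
\end{equation*}
and put $\E(\xi)=\E(\xi,\xi)$ on $D(\E)$ and $\E(\xi)=\infty$ elsewhere. By \cite[Theorems 4.9, 5.7]{GL99}, the forms that arise in this way are exactly the completely Dirichlet forms invariant under $(\Delta^{is})$. They are called \emph{GNS-symmetric completely Dirichlet forms}, and the reader may take the description by semigroups as their definition. If $P_t(1)=1$ for all $t$, then $(P_t)$ is a \emph{quantum Markov semigroup} and $\E$ is a \emph{quantum Dirichlet form}. We fix $(P_t)$, $\L$ and $\E$ from now on, without assuming unitality.

Since $P_t$ preserves adjoints, we have $T_tS\subset ST_t$ and hence $T_tS^\ast\subset S^\ast T_t$. Thus $T_t$ commutes with $J$ and $\Delta^{is}$, and $P_t$ commutes with $\sigma$. The resolvent
\begin{equation*}
G(x)=\int_0^\infty e^{-t}P_t(x)\,dt
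\end{equation*}
is again a normal completely positive contraction that commutes with $\sigma$ and satisfies $\phi\circ G\leq\phi$. As $\Lambda$ is closed, $\Lambda(Gx)=(1+\L)^{-1}\Lambda(x)$ for $x\in\n_\phi$. In particular, $P_t$ and $G$ map $\AA_\phi$ into itself and commute there with all $U_z$.

\begin{remark}
In \cite{Wir22}, quantum Dirichlet forms are defined by the existence of a sequence $(x_n)$ in $\n_\phi$ with $x_n\to1$ strongly, $J\Lambda(x_n)\in D(\E)$ and $\E(J\Lambda(x_n),\eta)\to0$ for all $\eta\in D(\E)\cap\Lambda(\m_\phi)$. Our results apply to these forms, by the following argument from \cite[Proposition 3.2]{Wir22}. For $y\in\n_\phi$ take $\eta=\Lambda(G(y^\ast y))$. The standard identity $yJ\Lambda(x)=JxJ\Lambda(y)$ for $x\in\n_\phi$ gives
\begin{equation*}
\E(J\Lambda(x_n),\eta)=\ip{J\Lambda(x_n-Gx_n),y^\ast\Lambda(y)}=\ip{J(x_n-Gx_n)J\Lambda(y),\Lambda(y)}.
\end{equation*}
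The sequence $(x_n)$ is bounded and $G$ is normal, so in the limit we get $G(1)=1$. Since $P_t(1)\leq1$, this forces $P_t(1)=1$ for all $t$.
\end{remark}

\subsection{Tomita bimodules and symmetric derivations}

The following notions are due to Wirth \cite[Sections 4, 5]{Wir22}. Let $\AA$ be a Tomita subalgebra.

\begin{definition}\label{def:bimodule}
Let $\H$ be a pre-Hilbert space and an $\AA$-bimodule, equipped with an anti-linear isometric involution $\J$ and a group $(\U_z)_{z\in\IC}$ of linear maps. We call $\H$ a \emph{possibly degenerate Tomita bimodule} if for $x,y\in\tilde\AA$, $a\in\AA$, $\xi,\eta\in\H$ and $z\in\IC$,
\begin{enumerate}[(a)]
\item $\J(x\xi y)=(Jy)(\J\xi)(Jx)$, $\U_z(x\xi y)=(U_zx)(\U_z\xi)(U_zy)$ and $\U_z\J=\J\U_{\bar z}$,
\item $\ip{x\xi y,\eta}=\ip{\xi,x^\sharp\eta y^\flat}$ and $\ip{\U_z\xi,\eta}=\ip{\xi,\U_{-\bar z}\eta}$,
\item $\norm{a\xi}\leq\norm{\pi_l(a)}\norm\xi$ and $\norm{\xi a}\leq\norm{\pi_r(a)}\norm\xi$,
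\item $z\mapsto\ip{\xi,\U_z\eta}$ is entire.
\end{enumerate}
It is a \emph{Tomita bimodule} if in addition $\lin\AA\H$ and $\lin\H\AA$ are dense in $\H$. It is \emph{normal} if the left action extends to a normal representation of $\M$ on the completion $\overline\H$.
\end{definition}

\begin{definition}
A linear map $\delta\colon\AA\to\H$ is a \emph{symmetric derivation} if
\begin{equation*}
\delta(ab)=a\delta(b)+\delta(a)b,\qquad\delta(Ja)=\J\delta(a),\qquad\delta(U_za)=\U_z\delta(a)
\end{equation*}
for all $a,b\in\AA$ and $z\in\IC$. It \emph{generates} $\H$ if $\H=\lin\tilde\AA\delta(\AA)$. It is \emph{inner} if $\delta(a)=a\xi-\xi a$ for a vector $\xi\in\H$ that is bounded, meaning that $\norm{a\xi}+\norm{\xi a}\leq C\norm a_2$ for some $C$ and all $a\in\AA$. It is \emph{nearly inner} if it is closable and there are inner symmetric derivations $\delta_n$ from $\AA$ into normal Tomita bimodules such that $\norm{\bar\delta_n\zeta}$ increases to $\norm{\bar\delta\zeta}$ for $\zeta\in D(\bar\delta)$, and to $\infty$ for all other $\zeta\in L_2$.
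\end{definition}

\section{Tomita bimodules induced by invariant forms}\label{sec:forms}

In this section we verify the algebraic part of Definition \ref{def:bimodule} once and for all. Let $\AA$ be a Tomita subalgebra, and let $\BB$ be either $\AA$ or $\tilde\AA$. We call a hermitian form $Q$ on $\BB$ \emph{invariant} if
\begin{equation*}
Q(Jx,Jy)=Q(y,x),\qquad Q(U_zx,y)=Q(x,U_{-\bar z}y)
\end{equation*}
for all $x,y\in\BB$ and $z\in\IC$. Such a form satisfies
\begin{equation}\label{eq:sharp-flat}
Q(x^\flat,y^\sharp)=Q(U_{-i/2}y,U_{i/2}x)=Q(y,x).
\end{equation}
On $\BB\odot\BB$ we define
\begin{gather*}
x(a\otimes b)y=xa\otimes by,\qquad\J(a\otimes b)=-Jb\otimes Ja,\qquad\U_z(a\otimes b)=U_za\otimes U_zb,\\
[a\otimes b,c\otimes d]_Q=Q(bd^\flat,a^\sharp c).
\end{gather*}

\begin{lemma}\label{lem:bimodule}
Let $Q$ be an invariant form, and let $V\subset\BB\odot\BB$ be a sub-bimodule invariant under $\J$ and $(\U_z)$. Assume that
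\begin{equation}\label{eq:positive}
[\omega,h\omega]_Q\geq0\qquad\text{for all }\omega\in V\text{ and all positive }h\in\tilde\AA.
\end{equation}
Then the operations above descend to the quotient $\H$ of $V$ by the null space of $[\cdot,\cdot]_Q$, and they satisfy \textup{(a)--(c)} of Definition \ref{def:bimodule}. Condition \textup{(d)} holds as well if $\H$ is spanned by vectors $x\xi y$ with $x,y\in\tilde\AA$ and $z\mapsto\U_z\xi\in\overline\H$ entire.
\end{lemma}

\begin{proof}
The identities in (a) and the first identity in (b) hold on $\BB\odot\BB$ by inspection. With $w=-\bar z$, the invariance of $Q$ gives
\begin{align*}
[\U_z(a\otimes b),c\otimes d]_Q&=Q\bigl(U_z(b(U_wd)^\flat),U_{-w}(a^\sharp U_wc)\bigr)=[a\otimes b,\U_w(c\otimes d)]_Q,\\
[\J(a\otimes b),\J(c\otimes d)]_Q&=Q\bigl(J(c^\sharp a),J(db^\flat)\bigr)=[c\otimes d,a\otimes b]_Q.
\end{align*}
By \eqref{eq:positive} with $h=\one$, the form is a semi-inner product on $V$. Its null space is preserved by the isometry $\J$ and, by the Cauchy--Schwarz inequality, by every operator on $V$ that has an adjoint. So all operations descend to $\H$.

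The choice $h=\norm a^2\one-a^\sharp a$ in \eqref{eq:positive} is the first bound in (c). The second follows from $\norm{\xi a}=\norm{(Ja)(\J\xi)}$ and $\norm{\pi_l(Ja)}=\norm{\pi_r(a)}$. By (c), the left and right actions of $U_za$ on $\overline\H$ are entire in $z$ for the operator norm. Hence $(U_zx)(\U_z\xi)(U_zy)$ is entire whenever $\U_z\xi$ is.
\end{proof}

Our main choice of $V$ is the bimodule of universal one-forms,
\begin{equation*}
\Omega(\AA)=\Bigl\{\sum_ja_j\otimes b_j\in\tilde\AA\odot\tilde\AA\Bigm|\sum_ja_jb_j=0\Bigr\},\qquad\delta(a)=a\otimes\one-\one\otimes a.
\end{equation*}
It is invariant under $\J$ and $(\U_z)$. The map $\delta$ satisfies the product rule and intertwines $J$ with $\J$ and $U_z$ with $\U_z$. Moreover $\Omega(\AA)=\lin\tilde\AA\delta(\AA)$, because $\delta(\one)=0$ and $\sum_ja_j\otimes b_j=-\sum_ja_j\delta(b_j)$ whenever $\sum_ja_jb_j=0$.

Given an invariant form $F$ on $\AA$, we extend it to an invariant form on $\tilde\AA$ by $F(\one,\cdot\,)=F(\,\cdot,\one)=0$, and we put
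\begin{equation*}
\ip{\omega,\eta}_F=-\tfrac12[\omega,\eta]_F,\qquad\omega,\eta\in\Omega(\AA).
\end{equation*}
Let $a,b\in\AA$ and $x\in\tilde\AA$. Expanding $x\delta(b)=xb\otimes\one-x\otimes b$ and using $F(b^\flat,a^\sharp x)=F(x^\sharp a,b)$ from \eqref{eq:sharp-flat}, we find
\begin{equation}\label{eq:carre}
2\ip{\delta(a),x\delta(b)}_F=F(a,xb)+F(x^\sharp a,b)-F(ab^\flat,x).
\end{equation}
For $x=\one$ this reads
\begin{equation}\label{eq:energy}
\ip{\delta(a),\delta(b)}_F=F(a,b).
\end{equation}

\section{The derivation associated with a completely Dirichlet form}\label{sec:main}

We now check condition \eqref{eq:positive} for bounded approximations of $\E$ and derive the main results from it.

\subsection{The basic inequality}

For $t>0$ let $\E_t(\xi,\eta)=\frac1t\ip{\xi,(1-T_t)\eta}$. This form is invariant on $\AA_\phi$, since $T_t$ commutes with $J$ and $U_z$. By the spectral theorem, $\E_t(\xi)\nearrow\E(\xi)$ as $t\searrow0$ for every $\xi\in L_2$.

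\begin{proposition}\label{prop:positive}
If $\omega\in\Omega(\AA_\phi)$ and $h\in\tilde\AA_\phi$ is positive, then $\ip{\omega,h\omega}_{\E_t}\geq0$.
\end{proposition}

\begin{proof}
Extend $P_t$ to $\tilde\M$ by $P(x+\lambda\one)=P_t(x)+\lambda\one$. This map is completely positive: under the isomorphism $\tilde\M\cong\M\oplus\IC$, $x+\lambda\one\mapsto(x+\lambda1,\lambda)$, it becomes $(y,\lambda)\mapsto(P_t(y)+\lambda(1-P_t(1)),\lambda)$.

Write $\omega=\sum_{j=0}^na_j\otimes b_j$ with $b_0=\one$ and $b_1,\dots,b_n\in\AA_\phi$. As $\sum_ja_jb_j=0$, we have $a_0\in\AA_\phi$. Let
\begin{equation*}
y_{jk}=(\id-P)(a_j^\ast ha_k)\in\AA_\phi.
\end{equation*}
If $(j,k)\neq(0,0)$, then $b_jb_k^\flat\in\AA_\phi$ and $b_j^\ast y_{jk}b_k\in\m_\phi$, and
\begin{equation*}
t\,\E_t(b_jb_k^\flat,a_j^\sharp ha_k)=\ip{b_jb_k^\flat,y_{jk}}=\phi(b_j^\ast y_{jk}b_k).
\end{equation*}
The last equality follows from the first part of \eqref{eq:hilbert} if $j,k\geq1$ and from the second part if $j=0$, and it is trivial if $k=0$. For $(j,k)=(0,0)$ the left side vanishes, because $\E_t(\one,\cdot\,)=0$. On the other hand, $a_0^\ast ha_0$ is a positive element of $\M$ of finite weight, so $\phi\circ P_t\leq\phi$ implies $y_{00}\in\m_\phi$ and $\phi(y_{00})\geq0$. We sum over $j,k$ and use $\sum_ja_jb_j=0$ once more:
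\begin{equation*}
2t\ip{\omega,h\omega}_{\E_t}=\phi(y_{00})-\phi\Bigl(\sum_{j,k=0}^nb_j^\ast y_{jk}b_k\Bigr)=\phi(y_{00})+\phi\Bigl(\sum_{j,k=0}^nb_j^\ast P(a_j^\ast ha_k)b_k\Bigr).
\end{equation*}
The last sum is an element of $\m_\phi$, and it is positive since $P$ is completely positive.
\end{proof}

\subsection{\texorpdfstring{The algebra $\AA_\E$}{The algebra AE}}

As in \cite{Wir22}, the derivation will be defined on
\begin{equation*}
\AA_\E=\{a\in\AA_\phi\mid U_za\in D(\E)\text{ for all }z\in\IC\}.
\end{equation*}

\begin{theorem}\label{thm:algebra}
The space $\AA_\E$ is a Tomita subalgebra, and its subspace $G(\AA_\phi)\subset D(\L)$ is a core for $\E$. For $a,b\in\AA_\E$,
\begin{equation}\label{eq:leibniz}
\E(ab)^{1/2}\leq\norm{\pi_l(a)}\E(b)^{1/2}+\E(a)^{1/2}\norm{\pi_r(b)}.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:positive}, Lemma \ref{lem:bimodule} applies to $V=\Omega(\AA_\phi)$ and $Q=-\frac12\E_t$. The product rule, the bounds (c) and \eqref{eq:energy} give \eqref{eq:leibniz} with $\E_t$ in place of $\E$. Letting $t\searrow0$ proves \eqref{eq:leibniz}. Applied to $U_za$ and $U_zb$, this estimate shows that $ab\in\AA_\E$. Invariance under $U_z$ is clear, and invariance under $J$ follows from $\E\circ J=\E$.

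The maps $G$ and $P_t$, $t>0$, commute with $U_z$ and send $\AA_\phi$ into $\AA_\phi\cap D(\L)$, so they send it into $\AA_\E$. As $\AA_\phi$ is dense in $L_2$, the space $G(\AA_\phi)=(1+\L)^{-1}\AA_\phi$ is a core for $\L$ and hence for $\E$. As $P_t(a)\to a$ $\sigma$-weakly for $t\searrow0$, the algebra $\AA_\E$ is $\sigma$-weakly dense in $\M$.
\end{proof}

\subsection{Existence}

We can now pass to the limit in Proposition \ref{prop:positive}.

\begin{theorem}\label{thm:main}
Let $\phi$ be a normal semi-finite faithful weight on a von Neumann algebra $\M$, and let $\E$ be a GNS-symmetric completely Dirichlet form on $L_2(\M,\phi)$.
\begin{enumerate}[(i)]
\item There are a possibly degenerate Tomita bimodule $\H$ over $\AA_\E$ and a closable symmetric derivation $\delta\colon\AA_\E\to\H$ that generates $\H$ and satisfies
\begin{equation*}
\ip{\delta(a),\delta(b)}=\E(a,b)
\end{equation*}
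for all $a,b\in\AA_\E$. Moreover, $\L=\delta^\ast\bar\delta$.
\item If $\E$ is a quantum Dirichlet form, then $\H$ is a Tomita bimodule.
\item If $\E$ is a quantum Dirichlet form and $\phi$ is finite, then $\delta$ is nearly inner.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $\E_t(x,y)\to\E(x,y)$ for all $x,y\in\tilde\AA_\E$. Therefore $\E$ is invariant on $\AA_\E$, and for $\omega\in\Omega(\AA_\E)$ and positive $h\in\tilde\AA_\E$,
\begin{equation*}
\ip{\omega,h\omega}_\E=\lim_{t\searrow0}\ip{\omega,h\omega}_{\E_t}\geq0.
\end{equation*}
Let $\H$ be the quotient of $\Omega(\AA_\E)$ given by Lemma \ref{lem:bimodule} for $Q=-\frac12\E$, and write $\delta$ also for the induced map into $\H$. It is a symmetric derivation, it generates $\H$, and the energy identity is \eqref{eq:energy}. Since $\E$ is closed and has $\AA_\E$ as a core, $\delta$ is closable and $\delta^\ast\bar\delta=\L$.

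It remains to check (d). Let $a\in\AA_\E$. The operators $\L$ and $\Delta$ commute strongly, and $\Delta^{iz}a\in D(\L^{1/2})$ for all $z$. By the spectral theorem, $\L^{1/2}a$ lies in the domain of every $\Delta^{iz}$, so $\L^{1/2}U_za=\Delta^{iz}\L^{1/2}a$ is entire in $z$. As $\L^{1/2}b\mapsto\delta(b)$ is a linear isometry, $\U_z\delta(a)=\delta(U_za)$ is entire too. Now (d) follows from Lemma \ref{lem:bimodule}.

(ii) By Kaplansky's density theorem, there is a net $(f_i)$ of contractions in $\AA_\phi$ with $f_i\to1$ $\sigma$-weakly. The elements $e_i=G(f_i)\in\AA_\E$ are contractions with $\L e_i=f_i-e_i$, and $e_i\to G(1)=1$ $\sigma$-weakly. For $a\in G(\AA_\phi)$, formulas \eqref{eq:carre} and \eqref{eq:hilbert} yield
\begin{equation*}
2\ip{\delta(a),e_i\delta(a)}=\ip{\L a,e_ia}+\ip{a,e_i\L a}-\ip{a,(f_i-e_i)a}\longrightarrow2\E(a)=2\norm{\delta(a)}^2.
\end{equation*}
Hence $\norm{e_i\delta(a)-\delta(a)}^2\leq2\norm{\delta(a)}^2-2\Re\ip{\delta(a),e_i\delta(a)}\to0$. Since $G(\AA_\phi)$ is a core for $\E$, the closure of $\lin\AA_\E\H$ contains $\delta(\AA_\E)$ and thus all of $\H$. Applying $\J$ gives the same for $\lin\H\AA_\E$.

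(iii) Now $1\in\AA_\E$ and $T_t1=1$. The form $Q_t(x,y)=\frac1{2t}\ip{x,T_ty}$ on $\BB=\AA_\E$ is invariant, and by \eqref{eq:hilbert},
\begin{equation*}
2t\,[a\otimes b,c\otimes d]_{Q_t}=\ip{b,P_t(a^\ast c)d}.
\end{equation*}
By complete positivity, \eqref{eq:positive} holds on all of $V=\AA_\E\odot\AA_\E$. The quotient $\H_t$ is generated as a bimodule by the vector $\xi=1\otimes1$, which is fixed by $(\U_z)$, and $1$ acts as the identity on both sides. So $\H_t$ is a Tomita bimodule by Lemma \ref{lem:bimodule}.

To see that $\H_t$ is normal, take a Stinespring dilation $P_t=W^\ast\pi(\cdot)W$ with $\pi$ normal. The map $a\otimes b\mapsto(2t)^{-1/2}\pi(a)Wb$ is an isometry on $\H_t$ that intertwines the left action with $\pi$. The closure of its range is invariant under $\pi(\AA_\E)$, hence under $\pi(\M)$, and $\pi$ restricts to the required extension.

The map $\delta_t(a)=a\xi-\xi a=a\otimes1-1\otimes a$ is a symmetric derivation into $\H_t$, and
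\begin{equation*}
2t\norm{a\xi}^2=2t\norm{\xi a}^2=\norm a_2^2,\qquad2t\ip{\xi a,a\xi}=\ip{a,T_ta}.
\end{equation*}
Thus $\xi$ is bounded, $\delta_t$ is inner and $\norm{\delta_t(a)}^2=\E_t(a)$. It follows that $\norm{\bar\delta_{1/n}\zeta}^2=\E_{1/n}(\zeta)\nearrow\E(\zeta)$ for every $\zeta\in L_2$, so $\delta$ is nearly inner.
\end{proof}

\subsection{Uniqueness}

For completeness we include the argument from \cite[Lemma 5.9, Theorem 6.9]{Wir22}. It does not need non-degeneracy.

\begin{theorem}\label{thm:unique}
Let $(\H,\delta)$ be as in Theorem \ref{thm:main}. Let $\H'$ be a possibly degenerate Tomita bimodule over $\AA_\E$, generated by a symmetric derivation $\delta'$ with $\norm{\delta'(a)}^2=\E(a)$ for all $a\in\AA_\E$. Then there is a unique bimodule map $\Theta\colon\H\to\H'$ with $\Theta\delta=\delta'$. It is bijective and isometric, and it intertwines the conjugations and the groups.
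\end{theorem}

\begin{proof}
For $a,b,x\in\AA_\E$, polarization and the product rule give
\begin{align*}
\E(a,xb)&=\ip{\delta'(a),x\delta'(b)}+\ip{\delta'(a),\delta'(x)b},\\
\E(x^\sharp a,b)&=\ip{\delta'(a),x\delta'(b)}+\ip{\delta'(x^\sharp)a,\delta'(b)},\\
\E(ab^\flat,x)&=\ip{\delta'(a),\delta'(x)b}+\ip{a\delta'(b^\flat),\delta'(x)}.
\end{align*}
On $\H'$ put $\xi^\sharp=\J\U_{-i/2}\xi$ and $\xi^\flat=\J\U_{i/2}\xi$. As in \eqref{eq:sharp-flat} we have $\ip{\xi^\sharp,\eta}=\ip{\eta^\flat,\xi}$. For $\xi=a^\sharp\delta'(x)$ and $\eta=\delta'(b)$, this says that the last terms of the second and third lines agree. So $\delta'$ satisfies \eqref{eq:carre} with $F=\E$, and it does so for $x=\one$ as well.

Since $\ip{x\delta'(a),y\delta'(b)}=\ip{\delta'(a),x^\sharp y\delta'(b)}$, the formula $\Theta(x\delta(a))=x\delta'(a)$ for $x\in\tilde\AA_\E$ and $a\in\AA_\E$ defines a linear isometry of $\H$ onto $\H'$. It is the only left module map with $\Theta\delta=\delta'$. It is a right module map because $\delta(a)b=\delta(ab)-a\delta(b)$, and likewise for $\delta'$. The intertwining relations follow from Definition \ref{def:bimodule}(a) and the symmetry of $\delta$ and $\delta'$.
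\end{proof}

\section{An example}\label{sec:example}

Part (ii) of Theorem \ref{thm:main} can fail for non-unital semigroups. Let $P_t=e^{-t}\id$, so that $\E(a)=\norm a_2^2$ and $\AA_\E=\AA_\phi$. For $x\in\AA_\phi$, define on $\AA_\phi\oplus\AA_\phi$
\begin{equation*}
x(a,b)=(xa,0),\qquad(a,b)x=(0,bx),\qquad\J(a,b)=(Jb,Ja),\qquad\U_z=U_z\oplus U_z.
\end{equation*}
This is a possibly degenerate Tomita bimodule, and $\delta'(a)=2^{-1/2}(a,a)$ is a symmetric derivation with $\norm{\delta'(a)}^2=\E(a)$. By Theorem \ref{thm:unique}, the sub-bimodule generated by $\delta'$ is isomorphic to $\H$. The left action has its range in the first summand, so $\H$ is degenerate.

\begin{thebibliography}{Wir24b}

\bibitem[CE79]{CE79} E.~Christensen and D.~E. Evans. Cohomology of operator algebras and quantum dynamical semigroups. \emph{J. London Math. Soc. (2)} 20 (1979), 358--368.

\bibitem[CS03]{CS03} F.~Cipriani and J.-L. Sauvageot. Derivations as square roots of Dirichlet forms. \emph{J. Funct. Anal.} 201 (2003), 78--120.

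\bibitem[DL92]{DL92} E.~B. Davies and J.~M. Lindsay. Non-commutative symmetric Markov semigroups. \emph{Math. Z.} 210 (1992), 379--411.

\bibitem[GL99]{GL99} S.~Goldstein and J.~M. Lindsay. Markov semigroups KMS-symmetric for a weight. \emph{Math. Ann.} 313 (1999), 39--67.

\bibitem[KW26]{KW26} M.~Kumar and M.~Wirth. Coarse rigidity in von Neumann algebras via derivations. arXiv:2609.26496, 2026.

\bibitem[Sau89]{Sau89} J.-L. Sauvageot. Tangent bimodule and locality for dissipative operators on $C^\ast$-algebras. In: \emph{Quantum Probability and Applications IV}, Lecture Notes in Math. 1396, Springer, 1989, 322--338.

\bibitem[Str81]{Str81} \c{S}.~Str\u{a}til\u{a}. \emph{Modular Theory in Operator Algebras}. Editura Academiei and Abacus Press, 1981.

\bibitem[Tak03]{Tak03} M.~Takesaki. \emph{Theory of Operator Algebras II}. Springer, 2003.

\bibitem[VW23]{VW23} M.~Vernooij and M.~Wirth. Derivations and KMS-symmetric quantum Markov semigroups. \emph{Comm. Math. Phys.} 403 (2023), 381--416.

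\bibitem[VW26]{VW26} M.~Vernooij and M.~Wirth. The differential structure of generators of KMS-symmetric quantum Markov semigroups. arXiv:2610.09678, 2026.

\bibitem[Wir22]{Wir22} M.~Wirth. The differential structure of generators of GNS-symmetric quantum Markov semigroups. arXiv:2207.09247, 2022.

\bibitem[Wir24a]{Wir24a} M.~Wirth. Christensen--Evans theorem and extensions of GNS-symmetric quantum Markov semigroups. \emph{J. Funct. Anal.} 287 (2024), 110475.

\bibitem[Wir24b]{Wir24b} M.~Wirth. Modular completely Dirichlet forms as squares of derivations. \emph{Int. Math. Res. Not.} 2024, no.~14, 10597--10614.

\end{thebibliography}

\end{document}
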